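# UNil of Z[C₂] from the discriminant modulo 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Khan's calculation of Cappell's groups $\mathrm{UNil}_*(\mathbb Z[C_2])$ as modules over the Verschiebung algebra. The main point is to split an extension in degree 3. We do this with an explicit retraction: take a determinant $1+2f$ modulo 8 and form $\tfrac12\big(f(x^2)-f(x)^2\big)$. Nothing about the structure of $\mathrm{UNil}_3(\mathbb Z)$ is used. We also reprove, without induction theory, Khan's theorem on finite groups with a normal Sylow 2-subgroup of exponent two, and we compute the remaining degree for all such groups.

## 1. Introduction

For a ring with involution $R$, write $\mathrm{UNil}_n(R)=\mathrm{UNil}_n^{\langle-\infty\rangle}(R;R,R)$. Group rings carry the involution $\bar g=g^{-1}$. Connolly and Ranicki [CR, Theorem A] gave a natural isomorphism
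$$\mathrm{UNil}_n(R)\cong NL_n(R):=\ker\big(L_n(R[x])\xrightarrow{x\mapsto0}L_n(R)\big),\qquad \bar x=x .$$
It holds with decoration $h$, and hence with decoration $\langle-\infty\rangle$. The substitutions $V_m\colon x\mapsto x^m$ make these 4-periodic groups into modules over the Verschiebung algebra $\mathcal V=\mathbb Z[V_2,V_3,V_5,\dots]$. Define the $\mathcal V$-module
$$Q=\frac{x\mathbb F_2[x]}{\{f^2-f: f\in x\mathbb F_2[x]\}}=\frac{\mathbb F_2[x]}{\mathbb F_2+\{f^2-f:f\in\mathbb F_2[x]\}} .$$

**Theorem A.** *Let $i^\pm\colon\mathbb Z[C_2]\to\mathbb Z$ send the generator to $\pm1$, and let $\widetilde{NL}_3(\mathbb Z[C_2])$ be the kernel of $i^+$ on $NL_3$. There is a split exact sequence of $\mathcal V$-modules*
$$0\to NL_4(\mathbb F_2)\to\widetilde{NL}_3(\mathbb Z[C_2])\xrightarrow{\,i^-}NL_3(\mathbb Z)\to0 .$$
*Hence, as $\mathcal V$-modules,*
$$\mathrm{UNil}_3(\mathbb Z[C_2])\cong\mathrm{UNil}_4(\mathbb F_2)\oplus\mathrm{UNil}_3(\mathbb Z)\oplus\mathrm{UNil}_3(\mathbb Z).$$
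*The same holds with decoration $h$.*

**Theorem B.** *Let $F$ be a finite group whose Sylow 2-subgroup is normal and has exponent at most two. Let $t$ be the number of conjugacy classes of elements of order two in $F$.*

1. *If $n\equiv0,1\pmod4$, then $\mathrm{UNil}_n(\mathbb Z[F])=0$.*
2. *If $n\equiv2\pmod 4$, then the induced map $\mathrm{UNil}_n(\mathbb Z[F])\to\mathrm{UNil}_n(\mathbb F_2)\xrightarrow{\mathrm{Arf}}Q$ is an isomorphism.*
3. *If $n\equiv3\pmod4$, then $\mathrm{UNil}_n(\mathbb Z[F])\cong\mathrm{UNil}_{n+1}(\mathbb F_2)^{t}\oplus\mathrm{UNil}_n(\mathbb Z)^{t+1}$ as $\mathcal V$-modules.*

### Previous work

The groups $\mathrm{UNil}_*(\mathbb Z)$ and $\mathrm{UNil}_*(\mathbb F_2)$ are known from the work of Cappell, Connolly–Koźniewski, Connolly–Ranicki, Connolly–Davis and Banagl–Ranicki [Ca, CK, CR, CD, BR]. Theorem A and parts (1) and (2) of Theorem B are the main results of Khan [K1]. I know of no proofs of them other than his.

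Khan splits the extension by constructing a section. He starts from the Connolly–Davis presentation of the $\mathcal V$-module $NL_3(\mathbb Z)$ and lifts its generators to explicit formations over $\mathbb Z[C_2][x]$. He then proves four families of relations among the lifts by algebraic surgery and gluing, and deduces that the lifts satisfy the defining relations.

His proof of B(1) and B(2) rests on the reduction theorem of [K2]. That theorem uses Dress induction, Farrell's exponent theorem, and a vanishing theorem for cyclotomic rings based on chain bundles.

### What is new

- We split the extension by a retraction given by a closed formula (§3). The argument needs no generators or relations for $NL_3(\mathbb Z)$, no formations or linking forms, and no surgery calculations.
- We replace the reduction theorem by a direct comparison of $\mathbb Z[F]$ with one larger order (§4).
- The same argument gives B(3) for every $F$ in the class. In [K1] it is obtained for $F=C_2$, and I have not found the general formula in the literature.

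## 2. Standard facts

All $L$-groups are quadratic and have decoration $\langle-\infty\rangle$ unless another is shown. A map $R\to R'$ of rings with involution has relative $L$-groups [R1, §2.2]. Taking the kernel of $x\mapsto0$ gives a natural exact sequence of $\mathcal V$-modules
$$\cdots\to NL_n(R)\to NL_n(R')\to NL_n(R\to R')\to NL_{n-1}(R)\to\cdots.\tag{2.1}$$

We use four general properties of $L$-theory. The isomorphisms in them are natural, hence $\mathcal V$-linear.

**(L1) Decorations** [R2, §17]. The group $L_n(R)$ is the colimit of the groups $L_n^{\langle1-j\rangle}(R)$ as $j\to\infty$, and $L_n^{\langle1-j\rangle}(R)$ is a natural summand of $L^h_{n+j}(R[\mathbb Z^j])$. By the Rothenberg sequences, $L_*^h(R)=L_*(R)$ if $\widetilde K_i(R)=0$ for all $i\le0$. Likewise $NL^h_*(R)=NL_*(R)$ if $NK_i(R)=0$ for all $i\le0$.

**(L2) Nil-invariance** (Wall [Wa]). If $I\subset R$ is a nilpotent ideal with $\bar I=I$, then $NL_*(R)\cong NL_*(R/I)$. The statement for $L^h$ passes to $\langle-\infty\rangle$ by (L1).

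**(L3) Excision** (Ranicki [R1, Proposition 6.3.1]). Suppose that
$$\begin{array}{ccc}R&\to&R'\\ \downarrow&&\downarrow\\ \Lambda&\to&\Lambda'\end{array}$$
is a cartesian square of rings with involution, and that one of the maps to $\Lambda'$ is onto. Then $NL_*(R\to\Lambda)\cong NL_*(R'\to\Lambda')$.

Ranicki states this with decorations between $h$ and $p$. Applied to all Laurent extensions of the square, it shows that the triad groups obstructing excision map to zero when the decoration is lowered. This gives the version for $\langle-\infty\rangle$ (compare [K2, §2]).

**(L4) Products and matrices** (see [R3]). The functor $NL_*$ preserves finite products. Also $NL_*(M_m(R))\cong NL_*(R)$, where $M_m(R)$ has the conjugate-transpose involution. The same holds for relative groups.

The only calculations we quote concern the rings $\mathbb Z$ and $\mathbb F_2$. They are also inputs to [K1].

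**(L5)** [CK, CR, CD]. We have $NL_0(\mathbb Z)=NL_1(\mathbb Z)=0$ and $NL_{\rm odd}(\mathbb F_2)=0$. The map $NL_2(\mathbb Z)\to NL_2(\mathbb F_2)$ is an isomorphism. The Arf invariant is an isomorphism $NL_{\rm even}(\mathbb F_2)\to Q$, whose inverse sends $q\in x\mathbb F_2[x]$ to the rank two quadratic form
$$P_q=\begin{pmatrix}q&1\\0&1\end{pmatrix}.$$

Our proofs are organized around the groups
$$D_n(R):=NL_n(R\to R/2R).$$
Suppose $I=\bar I$ is an ideal with $2^kR\subset I\subset2R$ for some $k$. Then $2R/I$ is nilpotent, so (L2) and the five lemma give
$$D_n(R)\cong NL_n(R\to R/I).\tag{2.2}$$

Inserting (L5) into (2.1) shows that
$$D_n(\mathbb Z)=0\quad\text{for } n\not\equiv0\pmod 4,\tag{2.3}$$
and that there is an exact sequence
$$0\to NL_4(\mathbb F_2)\to D_4(\mathbb Z)\to NL_3(\mathbb Z)\to0.\tag{2.4}$$

## 3. The splitting

Put $A=\mathbb Z[x]$ and $B=(\mathbb Z/8)[x]$. Then $A^\times=\{\pm1\}$ and $B^\times=1+2B$. Let
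$$U=B^\times/\pm(B^\times)^2 .$$

The classical discriminant $\Delta\colon L_4^h(B)\to U$ sends a quadratic form $\psi$ to $\det(\psi+\psi^*)$. On a Poincaré complex, it is the determinant of the Whitehead torsion of the duality map. This torsion is the cobordism invariant that appears in the Rothenberg sequence [R1, §1.10].

We need two observations. The first is that $\Delta$ extends to the relative group, because $A$ has no units other than $\pm1$. This is an instance of the relative Rothenberg sequence [R1, §2.5], but we give the argument.

**Lemma 1.** *The discriminant factors as $L_4^h(B)\to L_4^h(A\to B)\xrightarrow{\Delta}U$, where the second map is a homomorphism commuting with every $V_m$.*

*Proof.* For a chain equivalence $u$ of finite based free $B$-complexes, let $\det u\in U$ be the determinant of its torsion. It is homotopy invariant and is multiplicative in based short exact sequences. Since $U$ has exponent two, it is unchanged by dualizing $u$. It equals $1$ if $u$ is induced from a chain equivalence of based $A$-complexes.

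An element of $L_4^h(A\to B)$ is represented by a 3-dimensional quadratic Poincaré complex $C$ over $A$, together with a 4-dimensional quadratic Poincaré pair $C_B\to M$ over $B$. Here $C_B=B\otimes_AC$. Choose bases of $C$ over $A$ and of $M$ over $B$. Write $M/C_B$ for the mapping cone, and use the duality equivalence to define
$$\Delta(C,M)=\det\big(M^{4-*}\to M/C_B\big)\in U .$$

A change of basis in $M$ affects the source and the target by mutually transposed matrices, so it contributes a square. A change of basis in $C$ contributes $\pm1$. Thus $\Delta(C,M)$ does not depend on the bases. It takes direct sums to products, commutes with $V_m$, and is the classical discriminant when $C=0$.

It remains to show that $\Delta(C,M)=1$ when $(C,M)$ represents zero. In that case $C$ bounds a Poincaré pair $C\to E$ over $A$ such that the closed complex $X=M\cup_{C_B}(-E_B)$ is null-cobordant over $B$. In particular $\Delta(X)=1$. Duality gives a map of based short exact sequences
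$$\begin{array}{ccccccccc}
0&\to&(E_B/C_B)^{4-*}&\to&X^{4-*}&\to&M^{4-*}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&E_B&\to&X&\to&M/C_B&\to&0 .
\end{array}$$
The left vertical map is induced from $A$. Therefore $\Delta(C,M)=\Delta(X)=1$. ∎

The second observation concerns the Arf invariant. It is classical that it can be read from the discriminant modulo 8 by the rule $1+4q\mapsto q$ (Witt [Wi], Levine [Le]). We extend this rule to all units, using the operator $\theta$ familiar from Joyal's $\delta$-rings [J].

For $f\in\mathbb Z[x]$, let $[f]$ denote its class in $Q$, and put
$$\theta(f)=\tfrac12\big(f(x^2)-f(x)^2\big)\in\mathbb Z[x].$$

**Lemma 2.** *The formula $\lambda(1+2f)=[\theta(f)]$ defines a homomorphism $\lambda\colon U\to Q$. It commutes with every $V_m$ and satisfies $\lambda(1+4q)=[q]$.*

*Proof.* Expanding the definition gives
$$\theta(f+g)=\theta(f)+\theta(g)-fg,\qquad \theta(f+2g)=\theta(f)+g(x^2)-2fg-2g^2 .$$
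Since $[g(x^2)]=[g^2]=[g]$, the second identity yields
$$[\theta(f+2g)]=[\theta(f)]+[g].\tag{3.1}$$
So $[\theta(f)]$ depends only on $f$ modulo 4, and $\lambda$ is well defined on $B^\times$. Taking $f=0$ in (3.1) gives $\lambda(1+4g)=[g]$.

We have $(1+2f)(1+2g)=1+2(f+g+2fg)$, and
$$[\theta(f+g+2fg)]=[\theta(f+g)]+[fg]=[\theta(f)]+[\theta(g)].$$
Hence $\lambda$ is a homomorphism. It kills squares because $2Q=0$, and it kills $-1$ because constants vanish in $Q$. Finally, $\theta$ commutes with $x\mapsto x^m$. ∎

**Proposition 3.** *The sequence (2.4) splits over $\mathcal V$.*

*Proof.* By (L2) and (2.2), the first map of (2.4) is identified with
$$NL_4(\mathbb Z/8)\to NL_4(\mathbb Z\to\mathbb Z/8).$$
The rings $\mathbb Z$, $A$, $\mathbb Z/8$ and $B$ have $\widetilde K_i=0$ for $i\le0$. Indeed, these $K$-groups are nil-invariant, and they vanish for $\mathbb Z$, $\mathbb Z[x]$, $\mathbb F_2$ and $\mathbb F_2[x]$ [Ba]. By (L1) we may therefore use decoration $h$. Lemmas 1 and 2 give a $\mathcal V$-linear map
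$$\rho\colon D_4(\mathbb Z)\subset L_4^h(A\to B)\xrightarrow{\ \Delta\ }U\xrightarrow{\ \lambda\ }Q .$$

By (L5) and (L2), every element of $NL_4(\mathbb Z/8)$ is represented by a form $P_q$ with $q\in x\mathbb Z[x]$. For such a form,
$$\rho(P_q)=\lambda\left(\det\begin{pmatrix}2q&1\\1&2\end{pmatrix}\right)=\lambda(4q-1)=\lambda(1-4q)=[q].$$
So $\rho$ restricts to the Arf isomorphism on $NL_4(\mathbb F_2)$, and $\mathrm{Arf}^{-1}\circ\rho$ is a retraction. ∎

**Proof of Theorem A.** The ring map $i^+$ has a section. Hence
$$NL_3(\mathbb Z[C_2])=NL_3(\mathbb Z)\oplus\widetilde{NL}_3(\mathbb Z[C_2]),$$
and (2.1) identifies the second summand with the relative group $NL_4(i^+)$. Apply excision to Rim's square
$$\begin{array}{ccc}\mathbb Z[C_2]&\xrightarrow{\,i^-}&\mathbb Z\\ {\scriptstyle i^+}\downarrow\ \ &&\downarrow\\ \mathbb Z&\longrightarrow&\mathbb F_2 .\end{array}$$
It gives $\widetilde{NL}_3(\mathbb Z[C_2])\cong D_4(\mathbb Z)$. By naturality of (2.1), the map $i^-$ corresponds to the surjection in (2.4). So the sequence in Theorem A is (2.4), which splits by Proposition 3.

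For $i\le0$, the Bass–Milnor sequence [Ba, Ch. XII]
$$NK_{i+1}(\mathbb F_2)\to NK_i(\mathbb Z[C_2])\to NK_i(\mathbb Z)^2$$
is exact, and its outer terms vanish by regularity. By (L1), the decorations $h$ and $\langle-\infty\rangle$ therefore give the same $NL$-groups for $\mathbb Z[C_2]$, $\mathbb Z$ and $\mathbb F_2$, in every degree. ∎

## 4. Groups with normal Sylow 2-subgroup of exponent two

We first deal with groups of odd order. The next lemma is Karoubi's homotopy invariance argument [Ka], with a central element $a$ in the role of $\frac12$. The case $a=\frac12$ also appears in [K2, §2].

**Lemma 4.** *If $R$ has a central element $a$ with $a+\bar a=1$, then $NL_*(R)=0$.*

*Proof.* The hypothesis passes to $R[\mathbb Z^j]$. By (L1), using those $j$ for which $n+j$ is even, it suffices to prove that $NL^h_{\rm even}(R)=0$. So let $\psi$ be the matrix of a nonsingular $\varepsilon$-quadratic form over $R[x]$, where $\varepsilon=\pm1$. We show that its Witt class comes from $R$.

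We begin with Higman's linearization. Suppose $\psi$ has degree $d\ge2$ in $x$, with leading coefficient $\psi_d$. Add a hyperbolic form to obtain $u^*\psi u'+v^*w'$. The change of variables
$$(u,v,w)\mapsto(u,\ v+xu,\ w-x^{d-1}\psi_du)$$
lowers the degree. So we may assume $d\le1$.

The symmetrization $\varphi=\psi+\varepsilon\psi^*$ determines the quadratic form, because $\psi-a\varphi=\bar a\psi-\varepsilon(\bar a\psi)^*$. Write $\varphi=\varphi_0(1+x\nu)$, where $\varphi_0$ and $\nu$ are matrices over $R$. Invertibility of $\varphi$ forces $\nu$ to be nilpotent, and $\varepsilon$-symmetry gives $\nu^*\varphi_0=\varphi_0\nu$.

There is a power series $p(y)=1+\cdots$ over the centre of $R$ with $\bar p\,p=1+y$, where $\bar y=y$. To construct it, start with $p=1$. If $\bar pp\equiv1+y+cy^m\pmod{y^{m+1}}$ with $m\geq 1$, then $c=\bar c$, and replacing $p$ by $p-acy^m$ removes the error in degree $m$.

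Now $g=p(x\nu)$ is an invertible matrix over $R[x]$, and
$$g^*\varphi_0\,g=\varphi_0\,\bar p(x\nu)\,p(x\nu)=\varphi .$$
Thus $\varphi$ is isometric to the constant form $\varphi_0$. ∎

The case $\Lambda=\mathbb Z$ of the following lemma is obtained in [K2] by hyperelementary induction.

**Lemma 5.** *Let $H$ be a group of odd order, and let $\Lambda=\mathbb Z$ or $\mathbb F_2$. Then the augmentation induces an isomorphism $NL_*(\Lambda[H])\cong NL_*(\Lambda)$. Consequently it induces $D_*(\mathbb Z[H])\cong D_*(\mathbb Z)$.*

*Proof.* Let $\Sigma=\sum_{h\in H}h$. The ideal $(\Sigma)=\Lambda\Sigma$ meets the augmentation ideal trivially. So the square of surjections
$$\begin{array}{ccc}\Lambda[H]&\to&\Lambda[H]/(\Sigma)\\ \downarrow&&\downarrow\\ \Lambda&\to&\Lambda/|H|\Lambda\end{array}$$
is cartesian. For $\Lambda=\mathbb F_2$, the lower right ring is zero.

No element $h\ne1$ of $H$ is conjugate to its inverse. Indeed, if $ghg^{-1}=h^{-1}$, then $g^2$ centralizes $h$. Since $g$ has odd order, so does $g$, and then $h^2=1$.

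We can therefore write $H\setminus\{1\}=Y\sqcup Y^{-1}$ with $Y$ a union of conjugacy classes. The element $a=-\sum_{h\in Y}h$ is central and satisfies $a+\bar a=1-\Sigma$. By Lemma 4, both rings in the right column have $NL_*=0$. Excision gives $NL_*(\Lambda[H]\to\Lambda)=0$.

The statement about $D_*$ follows by the five lemma. ∎

**Proof of Theorem B.** Let $S$ be the Sylow 2-subgroup, which is elementary abelian. By the Schur–Zassenhaus theorem, $F=S\rtimes H$ with $H$ of odd order. A tilde will denote the kernel of the split surjection induced by $F\to1$.

*Step 1: passing to $D_*$.* Since $S$ is a normal 2-subgroup, the kernel of $\mathbb F_2[F]\to\mathbb F_2[H]$ is nilpotent. By (L2) and Lemma 5, $\widetilde{NL}_*(\mathbb F_2[F])=0$. The reduced part of (2.1) then gives
$$NL_n(\mathbb Z[F])\cong NL_n(\mathbb Z)\oplus\widetilde D_{n+1}(\mathbb Z[F]),\tag{4.1}$$
where the first projection is the augmentation.

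*Step 2: enlarging the order.* For $\chi\in\widehat S=\mathrm{Hom}(S,\pm1)$, let
$$e_\chi=|S|^{-1}\sum_{s\in S}\chi(s)s\in\mathbb Q[F].$$
These are orthogonal idempotents with sum 1. They are fixed by the involution and permuted by conjugation by $H$. Hence the elements $he_\chi$, for $h\in H$ and $\chi\in\widehat S$, form a $\mathbb Z$-basis of a subring with involution $\Gamma\subset\mathbb Q[F]$. It satisfies
$$|S|\,\Gamma\subset\mathbb Z[F]\subset\Gamma .$$
So $I=2|S|\,\Gamma$ is an ideal of both $\mathbb Z[F]$ and $\Gamma$, and (2.2) applies to it in both rings. Excision gives
$$D_*(\mathbb Z[F])\cong NL_*(\mathbb Z[F]\to\mathbb Z[F]/I)\cong NL_*(\Gamma\to\Gamma/I)\cong D_*(\Gamma).$$

*Step 3: decomposing $\Gamma$.* Choose one $\chi$ in each $H$-orbit of $\widehat S$. Let $H_\chi$ be its stabilizer, and let $h_1,\dots,h_{m_\chi}$ represent the cosets $H/H_\chi$. Consider the map
$$M_{m_\chi}(\mathbb Z[H_\chi])\to\Gamma,\qquad (a_{ij})\mapsto\sum_{i,j}h_i\,a_{ij}\,e_\chi\,h_j^{-1}.$$
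It preserves products and involutions, because $e_\chi$ commutes with $H_\chi$ and $e_\chi h_j^{-1}h_ke_\chi=\delta_{jk}e_\chi$. It carries the standard $\mathbb Z$-basis bijectively to the elements $he_{\chi'}$ with $\chi'$ in the orbit of $\chi$. Hence
$$\Gamma\cong\prod_{\chi\in\widehat S/H}M_{m_\chi}(\mathbb Z[H_\chi]).$$
By (L4) and Lemma 5, each factor contributes one copy of $D_*(\mathbb Z)$ to $D_*(\Gamma)$. The augmentation is the projection onto the copy belonging to the trivial character.

Each $h\in H$ fixes equally many elements of $S$ and of $\widehat S$, since a matrix over $\mathbb F_2$ and its transpose have the same rank. By the orbit-counting lemma, $H$ has equally many orbits on $\widehat S$ and on $S$. That number is $t+1$. So (4.1) becomes an isomorphism of $\mathcal V$-modules
$$NL_n(\mathbb Z[F])\cong NL_n(\mathbb Z)\oplus D_{n+1}(\mathbb Z)^t .$$

If $n\not\equiv3\pmod4$, the last summand vanishes by (2.3). The augmentation $NL_n(\mathbb Z[F])\to NL_n(\mathbb Z)$ is then an isomorphism, and (L5) gives parts (1) and (2). If $n\equiv3\pmod4$, Proposition 3 gives $D_{n+1}(\mathbb Z)\cong NL_{n+1}(\mathbb F_2)\oplus NL_n(\mathbb Z)$, which proves part (3). ∎
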